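# A pigeonhole proof that ℤ≀ℤ has transfinite asymptotic dimension ω+1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Wu proved that $\operatorname{trasdim}(\mathbb Z\wr\mathbb Z)\le\omega+1$, and hence that $\mathbb Z\wr\mathbb Z$ has asymptotic property C. We give a short proof from the definitions, based on one congruence and the pigeonhole principle. We also show that the bound is exact, and that the same proof applies to $\mathbb Z\wr\Gamma$.

## 1. Introduction

All our spaces are connected graphs with the path metric, and all scales are positive integers. An *$r$-chain* is a finite sequence of points in which consecutive terms are at distance less than $r$. Call a set $Y$ **$r$-small** if the $r$-chains in $Y$ have uniformly bounded diameter.

Equivalently, $Y$ is the union of a uniformly bounded $r$-disjoint family. Indeed, the classes of points joined by $r$-chains in $Y$ are $r$-disjoint, and an $r$-chain cannot pass between members of an $r$-disjoint family. An $r$-small set is also small at every lower scale.

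A space has *asymptotic property C* [3] if, for every sequence $R_0\le R_1\le\cdots$, it is a finite union $Y_0\cup\dots\cup Y_N$ with each $Y_i$ being $R_i$-small. Radul's transfinite asymptotic dimension [7], recalled in Section 3, grades this property by ordinals. Give $G=\mathbb Z\wr\mathbb Z$ its standard word metric.

**Theorem 1.** *For all $k,R\ge1$, the group $G$ is the union of two $k$-small sets and $6k+2$ sets that are $R$-small.*

**Corollary 2** (Zhu–Wu [10]). *We have $\operatorname{trasdim}G\le\omega+1$, and $G$ has asymptotic property C.*

**Previous work.** Yamauchi [9] proved that the countable direct sum of copies of $\mathbb Z$ has asymptotic property C. Davila [2] extended this to direct sums of groups of finite asymptotic dimension. Dydak [4] simplified and strengthened both results.

The only proof of Corollary 2 that I know of is the one in [10]. It establishes Theorem 1 with $(6k+2)2^{3k+1}$ in place of $6k+2$, in two stages. First it covers each slab of width $k$ by Yamauchi-type product families, which are checked case by case using Parry's word-length formula. Then it merges about $R/k$ consecutive slabs by iterated saturated unions, repeating the first stage at a larger scale each time. The results on direct sums concern the first stage, and using them would still leave the merging to be done.

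**What is new.** The proof below needs neither stage. One congruence defines a set of *gates* throughout $G$. We colour the gates by pulling back a standard cover of $\mathbb Z^{6k+1}$, and the pigeonhole principle shows that each colour class is small. There is no induction on scales, no union theorem and no word-length formula. Sections 2 and 3 contain the whole proof and rely on no outside result.

The last two sections are supplements, which to my knowledge are also new. Section 4 proves that $\operatorname{trasdim}G=\omega+1$ and that the count $6k+2$ has the optimal order of growth. Section 5 treats $\mathbb Z\wr\Gamma$.

**Borrowed ideas.** Letting distant coordinates decide where the nearby ones are cut is Yamauchi's idea [9], also used in [10]. The use of alternate slabs for the two $k$-small sets comes from [10]. Summing lamps over residue classes is familiar from the residual finiteness of wreath products [6].

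## 2. Proof of Theorem 1

An element of $G$ is a pair $(f,t)$, where $f:\mathbb Z\to\mathbb Z$ has finite support and $t\in\mathbb Z$. We call $f(i)$ the *lamp* at $i$, and $t$ the *cursor*. An edge of the Cayley graph either moves the cursor by $\pm1$ or changes the lamp at the cursor by $\pm1$. Put

$$n=3k,\qquad m=2n+1,\qquad r=R+2k,\qquad Q=(mr)^m,\qquad D=rQ.$$

**The standard cover of $\mathbb Z^m$.** For $a=0,\dots,m$, let

$$C_a=\{v\in\mathbb Z^m:\ \lfloor v_i/r\rfloor\not\equiv a \pmod{m+1}\text{ for all }i\}.$$

These sets cover $\mathbb Z^m$, since the $m$ coordinates of a point exclude at most $m$ values of $a$. Along an $r$-chain in $C_a$, each $\lfloor v_i/r\rfloor$ moves in steps of at most $1$ and avoids a residue class modulo $m+1$, so it takes at most $m$ values. Hence such a chain has at most $Q$ distinct points.

**Folding.** For $i\in\mathbb Z$, let $s_i(f)$ be the sum of the $f(j)$ over all $j\equiv i\pmod{2n}$. Define

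$$\pi:G\to\mathbb Z^m,\qquad \pi(f,t)=\big(s_1(f),\dots,s_{2n}(f),\,t\big).$$

An edge changes one coordinate of $\pi$ by $\pm1$, so $\pi$ does not increase distances.

**Gates.** Attach to $(f,t)$ the list of residues

$$\big(f(t+j)\bmod D\big)_{n\le|j|<D}.$$

Number the finitely many possible lists $0,\dots,M-1$, and let $c(f,t)$ be the number of the list attached to $(f,t)$. Call $(f,t)$ a **gate** if

$$s_t(f)\equiv c(f,t)\pmod M.$$

Let $W_a$ be the set of gates in $\pi^{-1}(C_a)$.

**Claim 1.** *Two gates at distance less than $D$ with the same image under $\pi$ are equal.*

*Proof.* They have the same cursor, so write them as $(f,t)$ and $(g,t)$. Since $s_t(f)=s_t(g)$, the gate condition shows that they have the same list. Compare their lamps at $t+j$.

- For $|j|\ge D$ they agree, because a path of length less than $D$ cannot reach these lamps.
- For $n\le|j|<D$ they agree, because they are congruent modulo $D$ and differ by less than $D$.
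- The remaining positions, with $|j|<n$, lie in distinct classes modulo $2n$. So for these $j$ we have $f(t+j)-g(t+j)=s_{t+j}(f)-s_{t+j}(g)=0$. ∎

**Claim 2.** *Each $W_a$ is $r$-small.*

*Proof.* Take an $r$-chain in $W_a$ and delete loops, so that its terms are distinct and its ends are unchanged. Its image under $\pi$ is an $r$-chain in $C_a$, and so has at most $Q$ distinct points. If the chain had more than $Q$ terms, two of the first $Q+1$ would have the same image. Their distance would be less than $rQ=D$, contradicting Claim 1. So it has at most $Q$ terms, and its ends are less than $D$ apart. ∎

**Claim 3.** *Suppose that a path in the Cayley graph contains no gate, and that its cursor stays in a set $I$ of $n$ consecutive integers. Then it has at most $nM^n$ distinct vertices.*

*Proof.* Lamps outside $I$ never change, so it suffices to show that $f(i)$ takes at most $M$ values for each $i\in I$. Suppose it takes more. This lamp changes by $\pm1$, and only while the cursor is at $i$. So $f(i)$ runs through all residues modulo $M$ on the vertices of the path with cursor $i$. On those vertices both $c(f,i)$ and $s_i(f)-f(i)$ are constant, since they depend only on lamps at distance at least $n$ from $i$, which lie outside $I$. Hence one of those vertices is a gate, a contradiction. ∎

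**The cover of $G$.** The first $m+1=6k+2$ sets are the neighbourhoods $\{x:d(x,W_a)\le k\}$. Moving each term of an $R$-chain in such a set by at most $k$ gives an $r$-chain in $W_a$. So these sets are $R$-small by Claim 2.

The remaining points $(f,t)$ are at distance more than $k$ from every gate. Split them into two sets by the parity of $\lfloor t/k\rfloor$. Along a $k$-chain in either set, $\lfloor t/k\rfloor$ moves in steps of at most $1$ and keeps its parity, so it is a constant $q$. Join consecutive terms by geodesics. The resulting path contains no gate, and its cursor stays among the $n$ integers of $[(q-1)k,(q+2)k)$. By Claim 3 its diameter is less than $nM^n$. So both sets are $k$-small. ∎

## 3. Proof of Corollary 2

For asymptotic property C, apply Theorem 1 with $k=R_1$ and $R=R_{6k+3}$.

For the ordinal bound we recall the definition from [7]. Let $B$ be a collection of nonempty finite sets of positive integers, and put

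$$B^a=\{\tau\ne\varnothing:\ a\notin\tau,\ \tau\cup\{a\}\in B\}.$$

One sets $\operatorname{Ord}B=0$ if $B$ is empty. For $\alpha>0$, one sets $\operatorname{Ord}B\le\alpha$ if $\operatorname{Ord}B^a<\alpha$ for all $a$. For finite $N$, induction shows that $\operatorname{Ord}B\le N$ exactly when all members of $B$ have at most $N$ elements.

Let $A(X)$ consist of the nonempty finite sets $\tau$ for which $X$ *cannot* be written as $\bigcup_{i\in\tau}Y_i$ with each $Y_i$ being $i$-small. Then $\operatorname{trasdim}X=\operatorname{Ord}A(X)$.

What follows is the easy direction of a criterion in [8]. Let $A=A(G)$, fix $a$ and $b$, and put $k=\max(a,b)$. If $\tau\in(A^a)^b$, then $a$ and $b$ are distinct, neither lies in $\tau$, and $\tau\cup\{a,b\}\in A$. Theorem 1 with $R=\max\tau$ forces $|\tau|<6k+2$. Thus $\operatorname{Ord}(A^a)^b<\omega$ for all $a,b$. Hence $\operatorname{Ord}A^a\le\omega$ for all $a$, and $\operatorname{Ord}A\le\omega+1$. ∎

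## 4. Sharpness

Recall that $\operatorname{asdim}X\le p$ means that, for every $r$, the space $X$ is a union of $p+1$ sets that are $r$-small.

**Proposition 3.** *A connected graph $X$ with $\operatorname{trasdim}X\le\omega$ has finite asymptotic dimension.*

*Proof.* Since $\operatorname{Ord}A(X)^2$ is finite, there is $p\ge1$ such that every member of $A(X)$ containing $2$ has at most $p$ elements. Given $r$, the set $\{2,3r+1,\dots,3r+p\}$ is therefore not in $A(X)$. So $X=Y_0\cup\dots\cup Y_p$, where $Y_0$ is $2$-small and $Y_1,\dots,Y_p$ are $3r$-small.

The $r$-neighbourhoods of $Y_1,\dots,Y_p$ are $r$-small, as in Section 2. An $r$-chain outside these neighbourhoods can be filled in by geodesics to give a path in $Y_0$, and a path is a $2$-chain. So the complement of the neighbourhoods is also $r$-small. Hence $\operatorname{asdim}X\le p$. ∎

**Corollary 4.** *We have $\operatorname{trasdim}(\mathbb Z\wr\mathbb Z)=\omega+1$. In Theorem 1, the number $6k+2$ cannot be replaced by one smaller than $\lfloor k/3\rfloor-1$.*

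*Proof.* We use the Hex theorem [5]: if $\{1,\dots,L\}^q$ is covered by $q$ sets, then one of them contains a sequence that joins two opposite faces with steps of sup-norm $1$.

Identify $\mathbb Z^q$ with the set of $(f,0)\in G$ with $f$ supported in $\{0,\dots,q-1\}$. A step of sup-norm $1$ has length at most $q+2(q-1)<3q$ in $G$, and opposite faces are at least $L-1$ apart. As $L$ is arbitrary, $G$ is not a union of $q$ sets that are $k$-small when $k\ge3q$.

Taking $R=k$ gives the second assertion. We also recover the well-known fact that $\operatorname{asdim}G=\infty$. The first assertion now follows from Proposition 3 and Corollary 2. ∎

## 5. Other base groups

**Theorem 5.** *Let $\Gamma$ be a finitely generated group.*

1. *If $\Gamma$ has asymptotic property C, then so does $\mathbb Z\wr\Gamma$.*
2. *If $\operatorname{asdim}\Gamma\le\ell$, then $\operatorname{trasdim}(\mathbb Z\wr\Gamma)\le\omega+\ell$.*

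*Proof.* The lamps are now indexed by $\Gamma$, and the cursor moves in its Cayley graph. Suppose that $\Gamma=\Gamma_0\cup\dots\cup\Gamma_\ell$, where $\Gamma_e$ is $k_e$-small, and put $k=\max k_e$. Choose $n$ so that, for each $e$, the $k$-neighbourhood of every $k_e$-chain in $\Gamma_e$ has diameter less than $n$. Colour $\Gamma$ greedily with finitely many colours, say $p$, so that distinct points at distance less than $2n$ get different colours. We show:

> $(*)$ If $\mathbb Z^p\times\Gamma=C_1\cup\dots\cup C_N$, where $C_a$ is $(R_a+2k)$-small, then $\mathbb Z\wr\Gamma$ is a union of sets that are small at the respective scales $k_0,\dots,k_\ell,R_1,\dots,R_N$.

Let $s_t(f)$ be the sum of $f$ over the colour class of $t$. Let $\pi:\mathbb Z\wr\Gamma\to\mathbb Z^p\times\Gamma$ record the $p$ sums and the cursor. Balls of a given radius in $\mathbb Z^p\times\Gamma$ all have the same finite size. So some $Q$ bounds the number of distinct points in every $(R_a+2k)$-chain in $C_a$, for all $a$. Put $D=Q\max_a(R_a+2k)$. Define gates as before, from the residues $f(tj)\bmod D$ for $j\in\Gamma$ with $n\le|j|<D$.

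The three claims keep their proofs:

- Claim 1 holds because the positions at distance less than $n$ from $t$ have distinct colours.
- Claim 2 shows that the gates in $\pi^{-1}(C_a)$ form an $(R_a+2k)$-small set. Its $k$-neighbourhood is therefore $R_a$-small.
- Claim 3 holds for every $I\subseteq\Gamma$ of diameter less than $n$, with the bound $|I|M^{|I|}$. Here $|I|$ is at most the size of a ball of radius $n$.

By Claim 3 and the choice of $n$, the points with cursor in $\Gamma_e$ at distance more than $k$ from every gate form a $k_e$-small set. This proves $(*)$.

For (1), use an initial segment $k_0,\dots,k_\ell$ of the given sequence of scales to cover $\Gamma$, and call the remaining scales $R_1,R_2,\dots$. A product of two spaces with asymptotic property C has that property [1, 2]. So $\mathbb Z^p\times\Gamma$ has the cover required in $(*)$.

For (2), take all $k_e=k$ and all $R_a=R$. Products of covers of $\mathbb Z^p$ and $\Gamma$ give the required cover with $N=(p+1)(\ell+1)$, which does not depend on $R$. The argument of Section 3, with $\ell+1$ indices in place of $a,b$, gives the bound $\omega+\ell$. ∎
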